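\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Zhu's algebra and free field realizations]
{Zhu's algebra and $C_2$-cofiniteness for vertex algebras with a free field realization}
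\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vertex operator algebras which are graded subquotients of the vertex algebra of a positive definite lattice. We prove that a simple self-dual algebra of CFT type in this class is $C_2$-cofinite if and only if its Zhu's algebra is finite-dimensional. In particular, Zhu's conjecture that rationality implies $C_2$-cofiniteness holds for these algebras. Neither finite strong generation nor unitarity is assumed. We also show that their $C_2$-cofiniteness can be read off from the character alone, which gives a converse to Zhu's modular invariance theorem. For an arbitrary algebra in the class, simple or not, we prove that $C_2$-cofiniteness is equivalent to a single relation, the nilpotency of the conformal vector in the $C_2$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Zhu \cite{Z} attached two algebras to a vertex operator algebra $V$:
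\begin{itemize}
\item[(a)] the associative algebra $A(V)$, which classifies the irreducible modules, and
\item[(b)] the Poisson algebra $\PP(V)=V/C_2(V)$, whose finite-dimensionality is the hypothesis of his modular invariance theorem.
\end{itemize}
One always has $\dim A(V)\le\dim\PP(V)$. Adamovi\'c and Milas \cite{AM2} proved that equality holds for the triplet algebra $\W(p)$, while Gaberdiel and Gannon \cite{GG} showed that it can fail for lattice vertex algebras. The basic question is whether one side can be finite and the other infinite. A rational $V$ has finite-dimensional $A(V)$, so this question contains Zhu's conjecture that rationality implies $C_2$-cofiniteness (see \cite{Z}, \cite{DLM1}).

There has been much recent progress. After work of Song and Zeng \cite{SZ} and Liu \cite{Liu} (see also \cite{GK}), Dong, Gao, Ren and Zhu \cite{DGRZ} proved that a simple, \emph{finitely strongly generated} $V$ of CFT type with $\dim A(V)<\infty$ is $C_2$-cofinite. They left open whether rationality implies finite strong generation. Dong, Ren, Xu and Zhu \cite{DRXZ} dispensed with that hypothesis for \emph{unitary} $V$. The $\W$-algebras of logarithmic conformal field theory, however, are usually defined as kernels or cohomologies of screening operators on a lattice vertex algebra. They are not unitary, and finding strong generators for them is a large part of the problem (cf.\ \cite{AM1}).

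In this paper we treat such algebras without any information on their generators. We say that $V$ has a \emph{free field realization} if it is a graded subquotient of the vertex algebra of a positive definite lattice, with an arbitrary background charge (Definition \ref{ffr}). This class contains the affine vertex algebras of positive integer level, the principal $\W$-algebras of noncritical level, and the singlet and triplet algebras. It is closed under tensor products, quotients, orbifolds, cosets and kernels of screenings. Put
$$\chi_V(t)=\sum_n\dim V(n)\,e^{-tn},\qquad \gamma=\gamma(V)=\limsup_{t\to0^+}\,t\log\chi_V(t).$$
Here is our main result.

\begin{theorem}\label{main}
Let $V$ be a simple self-dual vertex operator algebra of CFT type with a free field realization. The following are equivalent:
\begin{itemize}
\item[(i)] $V$ is $C_2$-cofinite;
\item[(ii)] $\dim A(V)<\infty$;
\item[(iii)] the class $[\omega]\in A(V)$ is algebraic over $\C$;
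\item[(iv)] $\limsup_{t\to0^+}e^{-\gamma/t}\chi_V(t)>0$;
\item[(v)] the class $\overline\omega\in\PP(V)$ is nilpotent.
\end{itemize}
If these conditions fail, then $\chi_V(t)=O(t^{1/2}e^{\gamma/t})$ as $t\to0^+$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) gives Zhu's conjecture for this class.

\begin{corollary}\label{zhu}
A rational self-dual vertex operator algebra of CFT type with a free field realization is $C_2$-cofinite, finitely strongly generated and regular.
\end{corollary}

Condition (iv) involves only the numbers $\dim V(n)$. Thus modular invariance, which Zhu deduced from $C_2$-cofiniteness, also implies it.

\begin{corollary}\label{converse}
Let $V$ be as in Theorem \ref{main}. If $q^{\alpha}\sum_n\dim V(n)q^n$ is, for some $\alpha$, a modular function on a subgroup of finite index in $SL_2(\Z)$, then $V$ is $C_2$-cofinite.
\end{corollary}

One part of Theorem \ref{main} needs no simplicity, and so applies to algebras such as the $c=0$ triplet algebra $\W_{2,3}$ studied in \cite{AM2}.

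\begin{theorem}\label{nil}
A vertex operator algebra with a free field realization is $C_2$-cofinite if and only if $L(-2)^k\vac\in C_2(V)$ for some $k$.
\end{theorem}

We prove (iii)$\Rightarrow$(iv) in Section \ref{s-char} and (iv)$\Rightarrow$(v) in Section \ref{s-osc}. These two steps follow the strategy of \cite{DGRZ}. The approximate differential system for traces, the graded vertex algebra attached to a point of the associated variety, and the use of an oscillator factor in its character are all taken from there. What we add is a way to bound that character without strong generators (Lemmas \ref{doubling} and \ref{growth}).

Theorem \ref{nil} is the step which produces finite generation, and it needs a different idea. A nonzero component of $\PP(V)$ of large weight $N$ gives a correlation function with about $\sqrt N\log N$ insertions whose value at infinity we know exactly. Jensen's formula bounds its Mahler measure from below, and the free field realization bounds it from above. If $\overline\omega$ is nilpotent, the two bounds are incompatible. This is carried out in Section \ref{s-nil}, and the upper bound is proved in Section \ref{s-est}. Section \ref{s-app} contains applications.

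We do not settle Zhu's conjecture for arbitrary vertex operator algebras. In particular, our free field realizations do not allow $\beta\gamma$-systems or indefinite lattices. Some such restriction is needed in Theorem \ref{nil}, which fails for affine vertex algebras of nonintegral admissible level.

\section{Main definitions}

Let $V=\bigoplus_{n\in\Z}V(n)$ be a vertex operator algebra over $\C$ with conformal vector $\omega$ and central charge $c$. The spaces $V(n)$ are finite-dimensional and vanish for $n\ll0$. We write
$$Y(a,z)=\sum_n a_nz^{-n-1},\qquad o(a)=a_{\wt a-1},\qquad \partial=L(-1).$$
For homogeneous $a$ put
$$a*b=\operatorname{Res}_zY(a,z)b\,\frac{(1+z)^{\wt a}}{z},\qquad
a\circ b=\operatorname{Res}_zY(a,z)b\,\frac{(1+z)^{\wt a}}{z^2}.$$
Let $O(V)$ be the span of all $a\circ b$, and $C_2(V)$ the span of all $a_{-2}b$. Then $*$ induces the product of $A(V)=V/O(V)$, and $a_{-1}b$ induces that of $\PP(V)$. The images of $a$ are denoted by $[a]$ and $\overline a$. The space $C_2(V)$ contains $\partial V$ and all $a_{-n}b$ with $n\ge2$.

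The algebra $V$ is of \emph{CFT type} if $V(n)=0$ for $n<0$ and $V(0)=\C\vac$. A simple $V$ of CFT type is self-dual exactly when $L(1)V(1)=0$ \cite{Li}. In that case $V$ is spanned by the derivatives of quasi-primary vectors. The two-point function vanishes on quasi-primary vectors of different weights, and it is nondegenerate on those of a given weight.

Let $\varphi$ be a functional supported in a single degree of a graded vertex algebra whose grading is bounded below. Then $\varphi(Y(a^1,z_1)\cdots Y(a^n,z_n)u)$ is the expansion of a rational function with poles only at $z_i=0$ and $z_i=z_j$ \cite{FHL}. We use the same notation for this function, and evaluate it at arbitrary distinct nonzero points.

For a graded space $M$ we put $M(\le x)=\bigoplus_{d\le x}M(d)$ and
\begin{equation}\label{laplace}
\chi_M(t)=\sum_d\dim M(d)\,e^{-td}=t\int_{\R}\dim M(\le x)\,e^{-tx}\,dx .
\end{equation}
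The integral shows that if vectors $v_\alpha\in V(\le w_\alpha)$ are linearly independent, then
\begin{equation}\label{count}
\sum_\alpha e^{-tw_\alpha}\le\chi_V(t).
\end{equation}

Let $L$ be a positive definite even lattice, $\h=L\otimes\R$, and let $V_L$ be the lattice vertex algebra \cite{FLM}. Denote its standard weight operator by $\Delta$. It has a positive definite Hermitian form $(\cdot,\cdot)$ for which the vectors $e^\beta$, $\beta\in L$, are orthonormal and $h(m)^*=h(-m)$ for $h\in\h$. For $\varrho\in\h$, the operator $H=\Delta-\varrho(0)$ is another grading of $V_L$, with mutually orthogonal eigenspaces.

\begin{definition}\label{ffr}
A \emph{free field realization} of $V$ consists of $L$ and $H$ as above, an $H$-stable vertex subalgebra $\widehat V\subset V_L$, and a surjective homomorphism of vertex algebras $\pi:\widehat V\to V$ with $\pi H=L(0)\pi$.
\end{definition}

We do not require $\widehat V$ to contain a conformal vector of $V_L$, or to be stable under adjoints. The algebras $\W(p)$ and $\W_{p,q}$ have such realizations by definition. A principal $\W$-algebra of noncritical level embeds in a Heisenberg vertex algebra by the Miura map \cite{A}. For a positive integer $k$, the algebra $L_k(\mathfrak g)$ embeds in $V_Q^{\otimes k}$ for a suitable root lattice $Q$.

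Throughout, $C$ denotes a positive constant which may change from line to line. On the Fock space of charge $\beta$ the lowest eigenvalue of $H$ is $\frac12|\beta-\varrho|^2-\frac12|\varrho|^2$. Hence, for $N\ge1$,
\begin{equation}\label{window}
\Delta\le CN\quad\text{and}\quad|\beta|\le C\sqrt N\qquad\text{on the eigenspace }H=N .
\end{equation}

\section{Zhu's algebra and the character}\label{s-char}

In this section we assume only that $\gamma(V)<\infty$ and that for each $v\in V$ there is a constant $C$ with
\begin{equation}\label{tracebound}
|\tr_{V(n)}o(v)|\le C(1+|n|)^C\dim V(n)\qquad(n\in\Z).
\end{equation}
By Corollary \ref{traces} below, both assumptions hold if $V$ has a free field realization.

\begin{proposition}\label{lower}
If $[\omega]$ is algebraic, then $\limsup_{t\to0^+}e^{-\gamma/t}\chi_V(t)>0$.
\end{proposition}

\begin{proof}
Let $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$ be Zhu's second vertex operator. Its conformal vector is $\tilde\omega=\omega-\frac c{24}\vac$, with modes $L[n]$. Put $q=e^{2\pi i\tau}$ and
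$$E_{2k}(\tau)=e_{2k}+\frac{2}{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n,$$
where the constants are defined by $\frac{e^z}{e^z-1}=\frac1z+\frac12-\sum_{k\ge1}e_{2k}z^{2k-1}$. A change of variable in the residues gives
\begin{equation}\label{products}
\begin{aligned}
a\circ b&=a[-2]b+\sum_{k\ge1}(2k-1)e_{2k}\,a[2k-2]b,\\
a*b&=a[-1]b+\tfrac12a[0]b-\sum_{k\ge1}e_{2k}\,a[2k-1]b.
\end{aligned}
\end{equation}

By our assumptions, $Z(v,\tau)=\tr_Vo(v)q^{L(0)-c/24}$ converges on the upper half-plane. Zhu's recursion (\cite{Z}; we use the normalization of \cite{DLM3}) is an identity of $q$-series valid for every vertex operator algebra. It gives
\begin{equation}\label{recursion}
\begin{gathered}
Z(a[0]b)=0,\qquad Z(a[-2]b)+\sum_{k\ge2}(2k-1)E_{2k}Z(a[2k-2]b)=0,\\
Z(L[-2]v)=q\frac{d}{dq}Z(v)+\sum_{k\ge1}E_{2k}Z(L[2k-2]v).
\end{gathered}
\end{equation}
Define $\tilde Z(v,\tau)=\tau^{-m}Z(v,-1/\tau)$ when $L[0]v=mv$, and extend linearly. By the transformation laws of the $E_{2k}$, the functional $\tilde Z$ also satisfies \eqref{recursion}.

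Take $\tau=is/2\pi$ with $s\to+\infty$, and put $t=4\pi^2/s$ and $g=\gamma/4\pi^2$. For every small $\epsilon>0$, \eqref{tracebound} gives $\tilde Z(v)=O(t^{-C}\chi_V((1-\epsilon)t))$. Hence $\tilde Z(v)=O(e^{(g+1/2)s})$ for each $v$. Since $E_{2k}(\tau)=e_{2k}+O(e^{-s})$, comparing \eqref{products} with \eqref{recursion} yields
\begin{align*}
\tilde Z(v)&=O(e^{(g-1/2)s})&&(v\in O(V)),\\
\tilde Z(\tilde\omega*v)&=-\tfrac{d}{ds}\tilde Z(v)+O(e^{(g-1/2)s})&&(v\in V).
\end{align*}

Put $v_0=\vac$ and $v_{j+1}=\tilde\omega*v_j$. Some $v_d$ is congruent modulo $O(V)$ to a linear combination of $v_0,\dots,v_{d-1}$. Thus $y(s)=(\tilde Z(v_j))_{j<d}$ satisfies
$$y'=My+O(e^{(g-1/2)s})$$
with a constant matrix $M$. Apply variation of constants on each generalized eigenspace of $M$. Integrate from $+\infty$ when the eigenvalue has real part greater than $g-\frac12$, and from $1$ otherwise. The first coordinate gives
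$$e^{ct/24}\chi_V(t)=f(s)+O(e^{(g-1/4)s}),$$
where $f$ is a finite linear combination of functions $s^je^{\mu s}$.

By the definition of $g$, some exponent with $\operatorname{Re}\mu\ge g$ occurs in $f$. The dominant part of $f$ is therefore $s^je^{g's}$, with $j\ge0$ and $g'\ge g$, times a nonzero linear combination of functions $e^{i\nu s}$, $\nu\in\R$. Such a combination does not tend to zero. Hence $\limsup e^{-gs}|f(s)|>0$, and $gs=\gamma/t$.
\end{proof}

\section{The character and the class of $\omega$ in $\PP(V)$}\label{s-osc}

This section does not use a free field realization. We prove the following.

\begin{theorem}\label{upper}
Let $V$ be a simple self-dual vertex operator algebra of CFT type with $\gamma<\infty$. If $\overline\omega$ is not nilpotent, then $\chi_V(t)=O(t^{1/2}e^{\gamma/t})$ as $t\to0^+$.
\end{theorem}

We start with a general lemma. Let $\A=\bigoplus_{d\in\frac12\N}\A(d)$ be a graded vertex algebra with $\A(0)=\C\vac$. Its components may be infinite-dimensional. Let $\varepsilon:\A\to\C$ be the projection to degree zero, and define a bilinear form by
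$$\varepsilon(Y(x,z)y)=\la x,y\ra z^{-d-d'}\qquad(x\in\A(d),\ y\in\A(d')).$$
Call a finite-dimensional graded subspace $S\subset\A$ \emph{nondegenerate} if this form is nondegenerate on every $S(\le n)$. Let $S^{[k]}$ be the span of all $y^1_{n_1}\cdots y^k_{n_k}\vac$ with $y^i\in S$ and $n_i\in\Z$.

\begin{lemma}\label{doubling}
If $S$ is nondegenerate, there is a constant $C$ such that
$$\chi_S(t)^k\le Ck^3\,\chi_{S^{[k]}}(t/k)\qquad(k\ge1,\ t>0).$$
\end{lemma}

\begin{proof}
Fix $n\in\frac12\N$, and put $\Sigma=(S^{\otimes k})(\le n)$ and $r=\dim\Sigma$. We claim that
\begin{equation}\label{dimineq}
r\le(2kn+1)\dim S^{[k]}(\le kn).
\end{equation}
Block Gaussian elimination, preserving the spaces $S(\le d)$, makes the form on $S$ block diagonal with nondegenerate blocks. Therefore the product form is nondegenerate on $\Sigma$.

Choose a basis of $\Sigma$ consisting of tensors $x=x^1\otimes\dots\otimes x^k$ of homogeneous vectors. Write $|x|$ for the degree, and let $d_\Sigma\le nr$ be the sum of the degrees of the basis vectors. Put $\zeta=e^{2\pi i/k}$ and
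$$M_{xy}(z,w)=\varepsilon\bigl(Y(x^1,\zeta z)\cdots Y(x^k,\zeta^kz)\,Y(y^1,\zeta w)\cdots Y(y^k,\zeta^kw)\vac\bigr).$$
Then $\det M$ is a homogeneous rational function of degree $-2d_\Sigma$. Its poles lie on the lines $z=0$, $w=0$ and $z=\zeta^jw$.

On a line $z=\zeta^jw$ the points collide in pairs. Since $\A$ has no negative degrees, $M_{xy}$ has a pole of order at most $|x|+|y|$ there, and $\det M$ has a pole of order at most $2d_\Sigma$. Now multiply row $x$ by $\prod_i(\zeta^i(z-w))^{|x^i|}$, and do the same for the columns, with fixed choices of square roots. As $z\to w$ the resulting matrix tends to $(\prod_i\la x^i,y^i\ra)$. Hence $\det M\ne0$.

Let $\Phi_d(y)$ be the component of degree $d$ of $Y(y^1,w_1)\cdots Y(y^k,w_k)\vac$, evaluated at $w_i=\zeta^i$. After multiplication by a power of $\prod_{i<j}(w_i-w_j)$, this component is a polynomial with coefficients in $S^{[k]}(d)$. So $\Phi_d(y)\in S^{[k]}(d)$. For $|w|<|z|$ we have
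$$w^{|y|}M_{xy}(z,w)=\sum_dw^d\,\varepsilon\bigl(Y(x^1,\zeta z)\cdots Y(x^k,\zeta^kz)\Phi_d(y)\bigr).$$
In particular $(\Phi_d)_d$ is injective on $\Sigma$. Choose a new basis of $\Sigma$ for which the lowest nonzero components of the images are linearly independent, and let $\lambda_1,\dots,\lambda_r$ be their degrees. Then $\det M$ has order at least $\sum\lambda_i-d_\Sigma$ along $w=0$. The same holds along $z=0$, because $M_{xy}(z,w)=M_{yx}(w,z)$.

The orders of $\det M$ along all lines through the origin add up to its degree. Therefore
$$2\Bigl(\sum\lambda_i-d_\Sigma\Bigr)-2kd_\Sigma\le-2d_\Sigma,\qquad\text{so}\qquad\sum\lambda_i\le knr .$$
Since $\lambda_i\in\frac12\N$, at least $r/(2kn+1)$ of the $\lambda_i$ are at most $kn$. This proves \eqref{dimineq}.

By \eqref{dimineq}, $\dim(S^{\otimes k})(n)\,e^{-tn}\le(2kn+1)\chi_{S^{[k]}}(t/k)$. The lemma follows by summing over $n\le Ck$.
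\end{proof}

Now let $V$ be as in Theorem \ref{upper}. The algebra $\PP(V)[\overline\omega^{\,-1}]$ is nonzero and has countable dimension over $\C$, so its residue fields are $\C$. Hence there is a homomorphism $p:\PP(V)\to\C$ with $p(\omega)\ne0$. We view $p$ as a functional on $V$. Then
$$p(Y(a,z)b)=p(a)p(b)+\sum_{r\ge1}B_r(a,b)z^{-r},\qquad B_r(a,b)=p(a_{r-1}b).$$
From skew-symmetry and $p\,\partial=0$ we get
\begin{equation}\label{forms}
B_r(a,b)=(-1)^rB_r(b,a),\qquad B_{r+1}(a,\partial b)=-B_{r+1}(\partial a,b)=rB_r(a,b).
\end{equation}
For $r\ge1$ let $I_r$ be the space of all $a$ such that $p(Y(a,z)b)\in z^{-r}\C[z^{-1}]$ for every $b$. Thus $I_1=\ker p$. By \eqref{forms}, the form $B_r$ is nondegenerate on $I_1/I_{r+1}$, and a vector $a\in I_1$ lies in $I_r$ if and only if $\partial a\in I_{r+1}$.

For $s\in\frac12\Z$ let $F^s$ be the span of the vectors
\begin{equation}\label{words}
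a^1_{n_1}\cdots a^l_{n_l}\vac,\qquad l\ge0,\quad a^i\in I_{r_i},\quad\sum_i\bigl(\tfrac{r_i}2-n_i-1\bigr)\ge s .
\end{equation}
Then $F^0=V$ and $I_r\subset F^{r/2}$. This filtration and the next lemma are from \cite[Section 3]{DGRZ}. We include the proof because finite strong generation is a standing assumption there.

\begin{lemma}\label{filtration}
We have $(F^s)_nF^{s'}\subset F^{s+s'-n-1}$ and $F^{1/2}=\ker p$.
\end{lemma}

\begin{proof}
The first assertion follows by induction on the length of the first word, using
$$(a_mu)_nv=\sum_{j\ge0}(-1)^j\tbinom mj\bigl(a_{m-j}u_{n+j}v-(-1)^mu_{m+n-j}a_jv\bigr).$$
For the second, let $f=p(Y(a^1,z_1)\cdots Y(a^l,z_l)\vac)$ with $a^i\in I_{r_i}$. Put $P=f\prod_{i<j}(z_i-z_j)^{m}$ with $m$ large. By locality the fields in $P$ may be reordered. Placing the $i$th field last, and then first, we see that $P$ is a polynomial of degree at most $d_i=m(l-1)-r_i$ in $z_i$. It is killed by $\sum\partial/\partial z_i$.

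The polynomials with these degree bounds form a finite-dimensional $\mathfrak{sl}_2$-module with lowering operator $\sum\partial/\partial z_i$. A lowest weight vector has nonpositive weight, so $\deg P\le\frac12\sum d_i$. Thus every monomial of $f$ has total degree at most $-\frac12\sum r_i$. This says that $p$ kills the vectors \eqref{words} with $s>0$. Conversely, $\ker p=I_1\subset F^{1/2}$.
\end{proof}

From now on $\A=\bigoplus_dF^d/F^{d+1/2}$. It is a graded vertex algebra with $\A(0)=\C\vac$, and $\varepsilon$ is induced by $p$.

The vector $a=\omega-p(\omega)\vac$ lies in $I_2$, since $a_0=\partial$. Let $J\in\A(1)$ be its class. We have $J_0=0$ because $\partial F^d\subset F^{d+1}$, and $J_1J=2p(\omega)\vac\ne0$. So the modes of $J$ form a Heisenberg algebra of nonzero level, and
\begin{equation}\label{split}
\A=\C[J_{-1},J_{-2},\dots]\otimes\B,\qquad\B=\{y\in\A:J_my=0\text{ for }m\ge0\},
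\end{equation}
where $\B$ is a graded vertex subalgebra.

\begin{lemma}\label{growth}
Let $S\subset\A$ be nondegenerate and $t>0$. Then $\chi_S(t)\le e^{\gamma/t}$. If $S\subset\B$, then $\chi_S(t)\le e^{(\gamma-\pi^2/6)/t}$.
\end{lemma}

\begin{proof}
Since $S$ is finite-dimensional, there is a constant $C$ such that every vector of $S(d)$ has a lift in $F^d\cap V(\le d+C)$. Then every vector of $S^{[k]}(d)$ has a lift in $F^d\cap V(\le d+Ck)$. The lifts of a homogeneous basis are linearly independent, so \eqref{count} gives
$$e^{-Ct}\chi_{S^{[k]}}(t/k)\le\chi_V(t/k)\le e^{(\gamma+o(1))k/t}\qquad(k\to\infty).$$
Apply Lemma \ref{doubling}, take $k$th roots and let $k\to\infty$. This proves the first bound.

If $S\subset\B$, then $S^{[k]}\subset\B$. By \eqref{split} we may also apply all monomials in the $J_{-m}$ to a basis of $S^{[k]}$ and keep linear independence. The lift $a_{-m}$ of $J_{-m}$ raises weights by at most $m+1$. So the left side above may be multiplied by
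$$\prod_{m\ge2}(1-e^{-mt/k})^{-1}=e^{(\pi^2/6+o(1))k/t},$$
and the second bound follows.
\end{proof}

\begin{lemma}\label{nondeg}
The spaces $\A(\le n)$ and $\B(\le n)$ are finite-dimensional and nondegenerate.
\end{lemma}

\begin{proof}
We first show that every $B_r$ has finite rank. Otherwise take the least $r$ for which it does not. Then $I_r$ has finite codimension, so $B_r$ has infinite rank on $I_r$. Being symmetric or alternating, $B_r$ is nondegenerate on subspaces of $I_r$ of arbitrarily large finite dimension. These map isomorphically onto nondegenerate subspaces of $\A(r/2)$, contradicting Lemma \ref{growth}.

We can now argue as in \cite[Lemma 3.4]{DGRZ}. In $I_1/I_{r+1}$, the $B_r$-orthogonal complement of $I_r$ contains the image of $\partial I_1$. Both spaces have dimension $\dim I_1/I_r$, so they are equal. Hence the radical of $B_r$ on $I_r$ is $I_{r+1}+\partial I_{r-1}$, the last term being absent for $r=1$. Let $S_r$ be a complement to this radical in $I_r$. By induction,
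$$I_r=I_{r+1}+\sum_{i+j=r}\partial^jS_i .$$
Since $I_r\subset F^{r/2}$ and $\partial^jS_i\subset F^{i/2+j}$, we obtain
\begin{equation}\label{span}
\dim\A(\le n)=\dim V/F^{n+1/2}\le1+\sum_{i/2+j\le n}\dim S_i .
\end{equation}

Let $u\in S_i$ and $v\in S_{i'}$, and use the same letters for their classes in degrees $i/2$ and $i'/2$. Since $p(Y(u,z)v)$ is divisible by $z^{-\max(i,i')}$, we have
$$\la\partial^ju,\partial^{j'}v\ra=\delta_{ii'}(-1)^j\,\frac{(i+j+j'-1)!}{(i-1)!}\,B_i(u,v).$$
These vectors are orthogonal to $\vac$. The matrices $((i+j+j'-1)!)_{0\le j,j'\le m}$ are moment matrices of the measure $x^{i-1}e^{-x}dx$ on $(0,\infty)$, hence invertible. So the vectors counted on the right of \eqref{span} have an invertible Gram matrix, and they form a basis of $\A(\le n)$.

Finally, for $y\in\B$ and $m\ge1$, the field $Y(y,z)$ commutes with $J_{-m}$, and $\varepsilon J_{-m}=0$. Thus $\la\B,J_{-m}\A\ra=0$. By \eqref{split}, the form is nondegenerate on $\B(\le n)$ as well.
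\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Lemmas \ref{growth} and \ref{nondeg} give $\chi_\B(t)\le e^{(\gamma-\pi^2/6)/t}$. By \eqref{split} and the asymptotics of the Dedekind eta function,
\begin{equation}\label{Abound}
\chi_\A(t)=\chi_\B(t)\prod_{m\ge1}(1-e^{-mt})^{-1}=O(t^{1/2}e^{\gamma/t}).
\end{equation}

It remains to compare $V$ with $\A$. Let $n\ge1$ be an integer. The subspace $F^{n+1/2}$ is isotropic for $B_{2n}$, so $\operatorname{rank}B_{2n}\le2\dim\A(\le n)$. The rank is unchanged if $p$ is replaced by $p\,\lambda^{L(0)}$ with $\lambda\neq0$, and it cannot increase in the limit $\lambda\to0$. The limiting form pairs $V(i)$ with $V(2n-i)$ by the vacuum two-point function. By self-duality, this pairing has rank $\dim V(i)$ for $1\le i\le n$. Hence
$$\dim V(\le n)\le1+\operatorname{rank}B_{2n}\le3\dim\A(\le n).$$
By \eqref{laplace} we get $\chi_V\le3\chi_\A$, and \eqref{Abound} finishes the proof.
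\end{proof}

\section{Finite-dimensionality of $\PP(V)$}\label{s-nil}

In this section we prove Theorems \ref{nil} and \ref{main}. If $\PP(V)$ is finite-dimensional, then $\overline\omega$ is nilpotent because it has positive weight. For the converse, let $V$ have a free field realization, and suppose that for some $k\ge1$
\begin{equation}\label{relation}
L(-2)^k\vac=\sum_ia^i_{-2}b^i,\qquad\wt a^i+\wt b^i=2k-1 .
\end{equation}
The argument exploits the difference between $2k$ and $2k-1$ in this relation.

Assume that $\dim\PP(V)=\infty$. Since $\overline\omega$ is nilpotent, $\PP(V)/\overline\omega\,\PP(V)$ is also infinite-dimensional. So for arbitrarily large $N$ there is a nonzero functional $\varphi$ on $V$, supported on $V(N)$, such that
\begin{equation}\label{phi}
\varphi(a_{-m}V)=0\quad(a\in V,\ m\ge2),\qquad\varphi(L(-m)V)=0\quad(m\ge1).
\end{equation}
Put $Q(N)=N(N+2)\cdots(N+2k-2)$.

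\begin{lemma}\label{operator}
There are finitely many points $\zeta\ne1$ on the unit circle and constants $c_\zeta$, independent of $N$ and $\varphi$, such that
$$\OO(z)=z^{2k-1}\sum_{i,\zeta}c_\zeta\,Y(a^i,\zeta z)Y(b^i,z)$$
has the following property. For $u\in V(n)$, the function $\varphi(\OO(z)u)$ is zero if $n<N$, equals $Q(N)\varphi(u)$ if $n=N$, and is a multiple of $z^{N-n}$ if $n>N$.
\end{lemma}

\begin{proof}
The function $g(z,w)=\sum_i\varphi(Y(a^i,z)Y(b^i,w)u)$ is homogeneous of degree $N-n-2k+1$. So $\varphi(\OO(z)u)=z^{N-n}\sum c_\zeta\,g(\zeta,1)$, for any choice of the $c_\zeta$.

Let $m$ be a common order of locality for the pairs $a^i,b^i$. By \eqref{phi}, the Laurent polynomial $(z-w)^mg$ has degree at most $m$ in $z$, and by locality also in $w$. If $n\le N$, homogeneity then forces every exponent of $z$ in it to be at least $1-2k$. Thus $g(z,1)$ lies in the space
$$(z-1)^{-m}\operatorname{span}\{z^j:1-2k\le j\le m\},$$
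which does not depend on $N$. On this space, the coefficient of $(z-1)^1$ in the Laurent expansion at $1$ is a linear combination of the values at any $m+2k$ distinct points $\zeta\neq1$ of the unit circle. Let $c_\zeta$ be the coefficients. By associativity and \eqref{relation},
$$\sum c_\zeta\,g(\zeta,1)=\varphi(Y(L(-2)^k\vac,1)u)\qquad(n\le N).$$

To compute the right side, let $v$ be homogeneous. The normally ordered product formula and \eqref{phi} give
\begin{align*}
\varphi(Y(L(-2)v,1)u)&=\sum_{j\ge-1}\varphi(Y(v,1)L(j)u)\\
&=(\wt v+2n-N)\,\varphi(Y(v,1)u)+\sum_{j\ge1}\varphi(Y(v,1)L(j)u).
\end{align*}
By induction on $k$, the value $\varphi(Y(L(-2)^k\vac,1)u)$ is $0$ for $n<N$ and $Q(N)\varphi(u)$ for $n=N$.
\end{proof}

After rescaling $\varphi$, there is a unit vector $\psi\in\widehat V$ with $H\psi=N\psi$ such that $\varphi(\pi v)=(v,\psi)$ for all $v\in\widehat V$. Fix $H$-homogeneous lifts of the $a^i$ and $b^i$, and use them to define $\OO(z)$ on $V_L$. Consider the rational functions
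$$G_j(z_1,\dots,z_j)=\varphi\bigl(\OO(z_1)\cdots\OO(z_j)\pi\psi\bigr)=\bigl(\OO(z_1)\cdots\OO(z_j)\psi,\psi\bigr),\qquad G_0=1 .$$
Let $\mathsf m(G_j)$ be the Mahler measure of $G_j$, that is, the mean of $\log|G_j|$ over the torus $|z_1|=\dots=|z_j|=1$.

\begin{lemma}\label{jensen}
We have $\mathsf m(G_j)\ge j\log Q(N)$.
\end{lemma}

\begin{proof}
Fix generic $z_2,\dots,z_j$ on the unit circle. As a function of $z_1$, $G_j$ has its finite poles at $0$ and on the unit circle. For $|z_1|>1$ it equals $\sum_n\varphi(\OO(z_1)u_n)$, where $u_n$ is the component of weight $n$ of $\OO(z_2)\cdots\OO(z_j)\pi\psi$. By Lemma \ref{operator} it is holomorphic at $z_1=\infty$, with value $Q(N)G_{j-1}(z_2,\dots,z_j)$. Jensen's formula for the disc $|z_1|>1$ now gives $\mathsf m(G_j)\ge\log Q(N)+\mathsf m(G_{j-1})$.
\end{proof}

\begin{lemma}\label{mahler}
Let $K=\lceil\sqrt N\log N\rceil$. For large $N$ we have
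$$\mathsf m(G_K)\le(2k-1)K\log K+CK\log\log K,$$
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
The function $G_K$ is a linear combination of correlation functions in $V_L$ with $2K$ insertions of total weight $(2k-1)K$. On the torus, the absolute values of the coefficients add up to at most $C^K$. We apply Theorem \ref{estimate} below to each term, noting that $\sqrt N\log K$ and $N/K$ are $O(K)$. All insertion points belong to the set of all $z_l$ and all $\zeta z_l$, which has $O(K)$ elements. Let $D$ be the quantity \eqref{D} for this whole set. Since its summands are positive,
$$\log|G_K|\le(2k-1)K\log K+C(K\log\log K+D)$$
almost everywhere on the torus.

There are $O(K)$ pairs of points with the same index $l$, and each contributes $O(1)$ to $D$. For each of the other $O(K^2)$ pairs, the ratio $x$ of the two points is uniformly distributed on the circle. With $y=K|1-x|$, the mean of $\log(1+y^{-2})$ is $O(1/K)$ and the mean of $(1+y)^{-1}$ is $O(\log K/K)$. So the mean of $D$ is $O(K)$.
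\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Combine Lemmas \ref{jensen} and \ref{mahler} and divide by $K$. For arbitrarily large $N$ we get
$$k\log N\le\log Q(N)\le\bigl(k-\tfrac12\bigr)\log N+C\log\log N,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Corollary \ref{traces} and Proposition \ref{lower} give (iii)$\Rightarrow$(iv). Theorem \ref{upper} gives (iv)$\Rightarrow$(v) and the last assertion. Theorem \ref{nil} gives (v)$\Rightarrow$(i).
\end{proof}

\section{Some applications}\label{s-app}

\begin{proof}[Proof of Corollary \ref{zhu}]
A rational $V$ of CFT type is simple, and $\dim A(V)<\infty$ by \cite{DLM2}. So $V$ is $C_2$-cofinite. For algebras of CFT type, $C_2$-cofiniteness implies finite strong generation \cite{GN}, and together with rationality it implies regularity \cite{ABD}.
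\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
The expansion at the cusp $0$ gives $\chi_V(t)\sim be^{a/t}$ with $a$ real and $b\ne0$. Then $a=\gamma$, and (iv) holds.
\end{proof}

Riesen \cite{R} proved that $C_2$-cofiniteness passes from a simple algebra to the fixed points of a finite group. For free field algebras it passes to any large enough simple self-dual subquotient, with no group present.

\begin{corollary}
Let $W$ be a $C_2$-cofinite vertex operator algebra with a free field realization. Let $V$ be a simple self-dual vertex operator algebra of CFT type which is a graded subquotient of $W$. If $\liminf_{t\to0^+}\chi_V(t)/\chi_W(t)>0$, then $V$ is $C_2$-cofinite.
\end{corollary}

\begin{proof}
We have $\gamma(V)=\gamma(W)$, and Proposition \ref{lower} for $W$ gives (iv) for $V$.
\end{proof}

\begin{example}
We illustrate how (iv) is checked for a kernel of screenings. Let $V\subset V_{\sqrt p\,Q}$ be the Feigin--Tipunin algebra \cite{FT} of a simply laced root lattice $Q$ of rank $r$, with $p$ at least the Coxeter number. Sugimoto \cite{S1}, \cite{S2} proved that $V$ is simple, with character
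$$\eta(\tau)^{-r}\sum_{\lambda\in P_+\cap Q}d_\lambda\sum_{w}(-1)^{\ell(w)}q^{\frac12|\sqrt p\,w(\lambda+\rho)-\rho/\sqrt p|^2}.$$
Here $w$ runs over the Weyl group, and $d_\lambda$ is the dimension of the simple module of highest weight $\lambda$. The character shows that $V$ is of CFT type with $V(1)=0$, so $V$ is self-dual. For $q=e^{-t}$ and $\mu=\lambda+\rho$, the inner sum is
$$e^{-t(p|\mu|^2+|\rho|^2/p)/2}\prod_{\alpha>0}2\sinh\bigl(t\la\mu,\alpha\ra/2\bigr).$$
Use $\sinh x\ge x$ and Weyl's dimension formula, and compare the sum over $\mu$ with an integral. This gives $\chi_V(t)\ge C^{-1}e^{r\pi^2/6t}$ for small $t$. Since $V\subset V_{\sqrt p\,Q}$, we have $\gamma\le r\pi^2/6$. So (iv) holds, and $V$ is $C_2$-cofinite.
\end{example}

The last application uses only Theorem \ref{nil}, so $V$ need not be simple.

\begin{corollary}
Let $V$ have a free field realization. Then $V$ is $C_2$-cofinite in each of the following cases:
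\begin{itemize}
\item[(a)] $\omega$ is a sum of vectors of weight two, each lying in a $C_2$-cofinite graded subalgebra;
\item[(b)] $V$ is quasi-lisse.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $\overline\omega$ is a sum of nilpotent elements of a commutative ring. In case (b), $\overline\omega$ is nilpotent by \cite{AK}.
\end{proof}

\section{An estimate for lattice correlation functions}\label{s-est}

This section concerns only $V_L$ and does not depend on Sections \ref{s-char}--\ref{s-app}. We write $\wt v$ for the $H$-eigenvalue of $v$. Given $K\ge16$ and distinct points $x_1,\dots,x_n$ on the unit circle, put
\begin{equation}\label{D}
y_{ll'}=K|x_l-x_{l'}|,\qquad D=\sum_{l\ne l'}\Bigl(\log(1+y_{ll'}^{-2})+\frac1{(1+y_{ll'})\log K}\Bigr).
\end{equation}

\begin{theorem}\label{estimate}
Let $\mathcal E\subset V_L$ be a finite set of eigenvectors of $H$. There is a constant $C$ with the following property. Let $N\ge1$, $K\ge\max(16,\sqrt N)$ and $1\le n\le2K$. Let $v_1,\dots,v_n\in\mathcal E$, and let $\psi,\psi'$ be unit vectors of weight $N$. Then
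\begin{multline*}
\log\bigl|(Y(v_1,x_1)\cdots Y(v_n,x_n)\psi,\psi')\bigr|\\
\le\Bigl(\sum_l\wt v_l+C\min(n,\sqrt N)\Bigr)\log K+C\Bigl(n\log\log K+\frac NK+D\Bigr).
\end{multline*}
\end{theorem}

\begin{proof}
We use five steps. Steps 1 and 2 reduce the problem to a single normally ordered exponential. Steps 3 and 4 bound its matrix coefficients, and Step 5 collects the scalar factors.

\emph{Step 1.} Fix an orthonormal basis of $\h$. At the cost of a factor $C^n$, we may assume that each $v_l$ is a monomial $h_1(-k_1)\cdots h_r(-k_r)e^{\beta_l}$ in this basis, taken from a fixed finite set. Put $m_l=k_1+\dots+k_r$. Then
$$m_l+\tfrac12|\beta_l|^2=\wt v_l+\la\varrho,\beta_l\ra .$$
We have $|\sum\beta_l|\le Cn$, and by \eqref{window} the matrix coefficient vanishes unless $|\sum\beta_l|\le C\sqrt N$. So it suffices to prove the bound with $\sum(m_l+\frac12|\beta_l|^2)$ as the coefficient of $\log K$.

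Replace $v_l$ by the generating series $\exp(\sum_{k\le\kappa}s_{lk}(-k))e^{\beta_l}$, where $s_{lk}\in\h\otimes\C$ and $\kappa$ is fixed. Call the resulting correlation function $\Psi(s)$. Step 2 shows that it is entire in $s$. Put
$$\delta_l=\min\Bigl(K^{-1},\ \min_{l'\ne l}|x_l-x_{l'}|\Bigr),$$
and let each coordinate of $s_{lk}$ run over the circle of radius $\delta_l^k/\log K$. Since $\sum_l\log(1/(K\delta_l))\le D$, Cauchy's inequality bounds the logarithm in the theorem by
\begin{equation}\label{cauchy}
\sum_lm_l\log K+C(n\log\log K+D)+\sup_s\log|\Psi(s)| .
\end{equation}

\emph{Step 2.} For a sequence $r=(r_m)_{m\ge1}$ in $\h\otimes\C$, write $r^{\pm}=\sum_mr_m(\pm m)$. The adjoint of $r^-$ is $\bar r^+$. By Wick's theorem \cite{FLM},
$$\Psi(s)=\prod_{l<l'}(x_l-x_{l'})^{\la\beta_l,\beta_{l'}\ra}e^{A_{ll'}}\cdot\bigl(Ue^{w_0(0)}e^{u^-}e^{w^+}\psi,\psi'\bigr).$$
Here $U$ is a unitary operator acting on the lattice factor of $V_L$, and
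\begin{align*}
u_m&=\sum_lx_l^{m}\Bigl(\frac{\beta_l}m+\sum_k\binom{m-1}{k-1}x_l^{-k}s_{lk}\Bigr),\\
w_m&=\sum_lx_l^{-m}\Bigl(-\frac{\beta_l}m+\sum_k\binom{-m-1}{k-1}x_l^{-k}s_{lk}\Bigr),\qquad
w_0=\sum_{l,k}(-1)^{k-1}x_l^{-k}s_{lk}.
\end{align*}
The contraction $A_{ll'}$ is a fixed linear combination of the quantities
$$\frac{\la s_{lk},\beta_{l'}\ra}{(x_l-x_{l'})^k},\qquad\frac{\la\beta_l,s_{l'k}\ra}{(x_l-x_{l'})^k},\qquad\frac{\la s_{lk},s_{l'k'}\ra}{(x_l-x_{l'})^{k+k'}} .$$
Since $\delta_l/|x_l-x_{l'}|\le\min(1,y_{ll'}^{-1})$, we have $\sum|A_{ll'}|\le CD$. Also $|w_0|\le Cn/K$. By \eqref{window}, on the charges occurring in $\psi$ the operator $e^{w_0(0)}$ has norm at most $e^{C\sqrt Nn/K}\le e^{Cn}$.

\emph{Step 3.} Put $\|r\|^2=\sum_me^{-2m/K}|r_m|^2$. We claim that
\begin{equation}\label{annih}
\log\|e^{r^+}\psi\|\le C\bigl(N/K+\sqrt N\,\|r\|\bigr),
\end{equation}
and likewise for $\psi'$. Indeed, $e^{r^+}=e^{-\Delta/K}e^{\tilde r^+}e^{\Delta/K}$ with $\tilde r_m=e^{-m/K}r_m$. The Cauchy--Schwarz inequality gives $\|\tilde r^+v\|\le\|r\|\,(\Delta v,v)^{1/2}$. The operator $\tilde r^+$ preserves the subspace $\Delta\le CN$, which contains $\psi$. This proves \eqref{annih}.

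We now smear the charges, as in Onsager's classical bound for electrostatic energy \cite{O}. Put $g_m=m^{-1}e^{-m/K}\sum_lx_l^m\beta_l$, and write
$$e^{u^-}e^{w^+}=e^{(u-g)^-}\cdot e^{g^-}e^{-\bar g^+}\cdot e^{(w+\bar g)^+}.$$
The middle factor $e^{g^-}e^{-\bar g^+}$ is a unitary Weyl operator times $\exp(\frac12\sum m|g_m|^2)$. Move the left factor to $\psi'$ and apply \eqref{annih} on both sides. With Step 2 this gives
\begin{equation}\label{Psi}
\log|\Psi(s)|\le\Gamma+C\Bigl(n+D+\frac NK+\sqrt N\,\|u-g\|+\sqrt N\,\|w+\bar g\|\Bigr),
\end{equation}
where
$$\Gamma=\sum_{l<l'}\la\beta_l,\beta_{l'}\ra\log|x_l-x_{l'}|+\frac12\sum_mm|g_m|^2 .$$

\emph{Step 4.} We have $(1-e^{-m/K})/m\le1/K$ and $|s_{lk}|\le CK^{-k}$. So each of $u-g$ and $w+\bar g$ is a sum of $\kappa+1$ sequences of the form
$$f(m)\sum_lx_l^{\pm m}\xi_l,\qquad|f(m)|\le CK^{-1}e^{m/(2K)},\quad|\xi_l|\le C .$$
The Poisson kernel satisfies $0\le\sum_{m\in\Z}e^{-|m|/K}(x_l/x_{l'})^m\le CK/(1+y_{ll'}^2)$. Hence the squared norm of such a sequence is at most
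$$\frac C{K^2}\sum_{m\in\Z}e^{-|m|/K}\Bigl|\sum_lx_l^m\xi_l\Bigr|^2\le\frac CK\sum_{l,l'}\frac1{1+y_{ll'}^2}\le\frac{C(n+D)}K .$$
In the last step we used $(1+y^2)^{-1}\le\log(1+y^{-2})$. Therefore the last two terms of \eqref{Psi} are at most $C(N/K+n+D)$.

\emph{Step 5.} Put $\vartheta=e^{-2/K}$. Summing the series in $\Gamma$ gives
$$\Gamma=-\frac12\sum_l|\beta_l|^2\log(1-\vartheta)-\frac12\sum_{l<l'}\la\beta_l,\beta_{l'}\ra\log\frac{|1-\vartheta x_l/x_{l'}|^2}{|x_l-x_{l'}|^2}.$$
The last fraction equals $\vartheta+(1-\vartheta)^2|x_l-x_{l'}|^{-2}$, which lies between $\vartheta$ and $1+4y_{ll'}^{-2}$. Since $n^2/K\le2n$, we obtain
$$\Gamma\le\frac12\sum_l|\beta_l|^2\log K+C(n+D).$$
Substituting this and Step 4 into \eqref{Psi}, and then into \eqref{cauchy}, proves the theorem.
\end{proof}

\begin{corollary}\label{traces}
If $V$ has a free field realization, then $\gamma(V)<\infty$ and \eqref{tracebound} holds.
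\end{corollary}

\begin{proof}
By \eqref{window} we have $\dim V(N)\le e^{C\sqrt N}$, so $\gamma(V)<\infty$. Let $\hat v\in\widehat V$ be a homogeneous lift of a homogeneous vector $v$. For $N\ge16$, apply Theorem \ref{estimate} with $n=1$ and $K=N$. It shows that the weight-preserving mode of $\hat v$ has norm at most $N^C$ on the eigenspace $H=N$. Every eigenvalue of $o(v)$ on the subquotient $V(N)$ is an eigenvalue of this mode, and \eqref{tracebound} follows.
\end{proof}

\end{document}
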